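\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nuc}{Nuc}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tn}{^{\otimes n}}
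\newcommand{\kn}{^{\boxtimes n}}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{Unique Factorization of Nonassociative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17A60, 16K50, 15A69}

\begin{abstract}
Wedderburn's theorem and the Brauer group govern the tensor decompositions of associative central simple algebras. We show that a decomposition theory exists with no associativity at all. Over an algebraically closed field of characteristic zero, every finite dimensional unital algebra which is not a direct product is a tensor product of irreducible algebras in a unique way. Over any field of characteristic zero the same holds modulo the Brauer group, provided the nucleus has a central simple quotient. The proof passes through arbitrary tensors of order three, whose semiring under direct sum and Kronecker product is shown to be a polynomial semiring.
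\end{abstract}

\maketitle

\section{Introduction}

The theory of central simple algebras is organized around the tensor product: Wedderburn's theorem splits off a well defined matrix factor, and the Brauer group accounts for what remains. This paper asks how much of this rigidity survives when associativity is dropped altogether. In characteristic zero the answer is that algebras factor uniquely into primes.

Blachar, Haile, Matzri, Rein and Vishne \cite{BHMRV} extended Brauer theory to semiassociative algebras, in which a large \'etale subalgebra of the nucleus supplies matrix units and factor sets; see also Pumpl\"un \cite{Pu}. They set the general simple nonassociative algebra aside as too wild. Uniqueness of tensor factorization has so far been mostly an associative subject. Horst \cite{Ho} proved it for split commutative local algebras in characteristic zero. N\"usken proved it for indecomposable associative algebras over $\C$ \cite{Nu1}, and obtained partial results in positive characteristic \cite{Nu2}. Sakurai \cite{Sa} recently settled split local associative algebras in every characteristic. These results rely on a radical, a quiver or an augmentation, and a simple nonassociative algebra offers none of them. On the nonassociative side, Morandi, P\'erez-Izquierdo and Pumpl\"un \cite{MPP} analyzed tensor products of composition algebras, and Bre\v{s}ar \cite{Br} described the derivations of an arbitrary tensor product.

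\medskip

All our algebras are finite dimensional and unital, and satisfy no identity. Let $F$ be a field of characteristic zero. We prove the following.
\begin{itemize}
\item \emph{If $F$ is algebraically closed, an algebra which is not a direct product has a unique factorization as a tensor product of irreducible algebras} (Theorem~\ref{UF}). In particular $A\otimes C\cong B\otimes C$ implies $A\cong B$, for arbitrary algebras $A,B,C$.
\item \emph{Over any such $F$, the indecomposable algebras whose nucleus has a central simple quotient form a Brauer monoid, and its quotient by $\Br(F)$ is a free commutative monoid} (Theorem~\ref{free}). If the nucleus is itself central simple, the remaining prime factors are unique even as subalgebras (Corollary~\ref{strict}).
\item \emph{If $F$ is algebraically closed, a concise tensor of order three which is not a direct sum has a unique factorization under the Kronecker product} (Corollary~\ref{tensorUF}).
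\end{itemize}
The first statement contains the theorem of \cite{Nu1}, and covers all simple nonassociative algebras. The second applies to the skew matrix algebras and the semicentral algebras of \cite{BHMRV}. The third shows that isomorphism of tensors admits no catalysts, in contrast with the restriction preorder \cite{CCDJW}. Our proof uses positivity over $\C$, and leaves the case of positive characteristic open.

\medskip

The paper has three parts. Part~\ref{P1} sets up the language of tensors. A factorization $t=t'\boxtimes t''$ lets two symmetric groups act on the powers of $t$, one on each factor. The main technical result, Theorem~\ref{main}, says that the actions coming from two factorizations behave as if the factorizations had a common refinement. It is a tensor counterpart of the commuting decomposition functions of Chang, J\'onsson and Tarski \cite{CJT}.

Part~\ref{P2} proves this theorem. In Section~\ref{sec:models} we move the two factorizations until a single Hermitian inner product respects both. We first do this for every power of $t$, and then descend to $t$ itself, using the postselection estimate of Christandl, K\"onig and Renner \cite{CKR}, the Nullstellensatz, and a tangent space argument of Richardson \cite{Ri}. In Section~\ref{sec:unitary} we use the inner product to build an operator which is additive for both factorizations, and whose coefficients turn out to generate the common factors. This step borrows from the tensorization of maximal correlation \cite{Wi}, from the interaction algebras of Bravyi and Vyalyi \cite{BV}, and from the Darmois--Skitovich theorem on independent linear forms.

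Part~\ref{Part3} returns to algebras. We cut the common factors out of $A^{\otimes4}$ by means of a simple quotient of the nucleus, which takes the role played by the augmentation in \cite{Ho,Sa}. We then determine the Brauer monoid, and show by examples why the hypotheses are there.

\section{Nonassociative preliminaries}

Throughout, $F$ has characteristic zero, and an {\bf algebra} is a nonzero finite dimensional unital $F$-algebra, not necessarily associative. The left, middle and right nuclei of $A$ consist of the elements annihilating the associator $(x,y,z)=(xy)z-x(yz)$ in the respective position. Their intersection is the nucleus $\Nuc(A)$. The nucleus and the center $Z(A)$ commute with tensor products and scalar extension \cite[Section~2]{BHMRV}. If $S\sub\Nuc(A)$ is a central simple unital subalgebra, then $A$ is the tensor product of $S$ and its centralizer \cite[Proposition~18.1]{BHMRV}.

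An algebra is {\bf indecomposable} if it is not a direct product, that is, if its center is local. It is {\bf irreducible} if it has dimension greater than $1$ and is not a tensor product of two smaller algebras. As in \cite{BHMRV}, the simple quotients of $\Nuc(A)$ are the {\bf atoms} of $A$. Let $\cM(F)$ be the class of indecomposable algebras having at least one atom with center $F$. When $F$ is algebraically closed, these are all the indecomposable algebras.

\begin{lem}\label{atoms}
Let $A=A_1\otimes A_2$.
\begin{enumerate}
\item If $\epsilon\colon\Nuc(A)\to S$ is a central atom, then $S_a=\epsilon(\Nuc(A_a))$ is a central atom of $A_a$, and $S=S_1\otimes S_2$.
\item $A\in\cM(F)$ if and only if $A_1,A_2\in\cM(F)$. In this case $A$ remains indecomposable under every scalar extension.
\end{enumerate}
\end{lem}
\begin{proof}
The radical of $\Nuc(A_a)$ generates a nilpotent ideal of $\Nuc(A)$, so $S_a$ is semisimple. Its center is central in $S$, so it is central simple. The simple algebra $S_1\otimes S_2$ maps onto $S$, which proves (1). A central atom maps $Z(A)$ onto $F$, so the center of a member of $\cM(F)$ is the sum of $F$ and a nilpotent ideal. This property passes to subalgebras, tensor products and scalar extensions, and (2) follows.
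\end{proof}

A commutative monoid has the {\bf refinement property} if whenever $x_1x_2=y_1y_2$ there are $p_{ab}$ with $x_a=p_{a1}p_{a2}$ and $y_b=p_{1b}p_{2b}$.

\begin{lem}\label{monoid}
Let $M$ be a commutative monoid with the refinement property. Suppose $\delta$ is a multiplicative map from $M$ to the positive integers, and $\delta(x)=1$ only for $x=1$. Then $M$ is a free commutative monoid.
\end{lem}
\begin{proof}
Induction on $\delta$ gives factorizations into irreducibles. Suppose $px=q_1\cdots q_m$ with $p$ and the $q_i$ irreducible. By refinement and induction on $m$, some $q_i$ equals $p$ and $x$ is the product of the others. Uniqueness follows.
\end{proof}

We write $G^0$ and $R_u(G)$ for the identity component and the unipotent radical of a complex linear algebraic group $G$. By Mostow's theorem \cite{Mo}, $G=R_u(G)\rtimes\Lambda$ for a reductive subgroup $\Lambda$, and every finite subgroup of $G$ is conjugate into $\Lambda$ by an element of $R_u(G)$. The centralizer in $G^0$ of a maximal torus $T$ is the direct product of $T$ and a subgroup of $R_u(G)$.

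\part{Tensors}\label{P1}

In this part and the next, the base field is $\C$. We replace an algebra by its structure tensor and allow independent changes of basis on the three legs. The identity element is restored in Part~\ref{Part3}.

\section{The nuclei of a tensor}

A {\bf tensor} is a nonzero element $t\in V_1\otimes V_2\otimes V_3$, where the {\bf legs} $V_i$ are finite dimensional. We always assume that $t$ is {\bf concise}: $xt\ne0$ for every nonzero $x\in\End(V_i)$, acting on the $i$th leg. We write $V$ for the triple of legs, and apply operations to triples of spaces, maps or algebras leg by leg. An isomorphism from $s$ to $t$ is a triple $g$ of linear isomorphisms with $gs=t$. The letters $i,j,k$ denote a permutation of $1,2,3$.

Put $U_i=\End(V_i)t$. The {\bf nuclei} of $t$ are the algebras
$$N_{ij}=\{x\in\End(V_i) : xt\in U_j\}.$$
The equation $xt=x^\vee t$ defines an anti-isomorphism $x\mapsto x^\vee$ from $N_{ij}$ to $N_{ji}$. Moving operators between legs shows that $N_{ij}$ commutes with $N_{ik}$. Thus the {\bf centroid} $Z(t)=N_{12}\cap N_{13}$ is commutative, and it acts on all three legs. Its idempotents correspond to the direct summands of $t$. So $t$ is a direct sum, in a unique way, of {\bf indecomposable} tensors, namely tensors with local centroid.

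A unit $x\in N_{ij}$ defines an automorphism of $t$, acting as $x$ on $V_i$ and as $(x^\vee)^{-1}$ on $V_j$. These automorphisms generate the closed connected normal subgroup $\Inn(t)$ of {\bf inner} automorphisms. Put $\Out(t)=\Aut(t)/\Inn(t)$, and let
$$I(t)\sub\Aut(t)$$
be the preimage of $R_u(\Out(t))$. It is a normal subgroup containing $\Inn(t)$ and $R_u(\Aut(t))$. The Lie algebra of $\Aut(t)$ is the space of {\bf derivations}, namely triples $d$ with $(d_1+d_2+d_3)t=0$. The inner derivations are spanned by those having a zero component.

The {\bf Kronecker product} $t'\boxtimes t''$ is $t'\otimes t''$, viewed as a tensor on $V'\otimes V''$. Since $U_i=U_i'\otimes U_i''$, its nuclei and centroid are the tensor products of those of the factors. In particular it is indecomposable if and only if both factors are. The following is the tensor version of Bre\v{s}ar's theorem \cite{Br}.

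\begin{prop}\label{der}
The derivations of $t'\boxtimes t''$ are spanned by the inner ones, together with the triples $d'\otimes z''$ and $z'\otimes d''$, where $d',d''$ are derivations of the factors and $z',z''$ are in their centroids.
\end{prop}
\begin{proof}
A derivation is the same as a relation $u_1+u_2+u_3=0$ with $u_i\in U_i$. A vector space with three subspaces is a direct sum of one-dimensional systems and of planes with three distinct lines (the representations of the quiver $D_4$, see \cite{Ga}). Decompose the systems of $t'$ and $t''$, and consider the tensor product of two summands. If both are planes, the three product lines are independent, and there is no relation. Otherwise one summand is one-dimensional. If it lies in all three subspaces then it comes from the centroid, and the relations have the form $d'\otimes z''$ or $z'\otimes d''$. If not, every relation has a zero component.
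\end{proof}

\section{Frames}

Let $T$ be a maximal torus of $\Aut(t)$, and let $D_i\sub\End(V_i)$ be the span of its $i$th components. We call the triple $D$ of commutative semisimple algebras a {\bf frame} of $t$. The weight spaces of $D_i$ in $V_i$ are the {\bf blocks}. All frames are conjugate under $\Aut(t)^0$.

\begin{prop}\label{frames}
If $D'$ and $D''$ are frames of $t'$ and $t''$, then $D'\otimes D''$ is a frame of $t'\boxtimes t''$.
\end{prop}
\begin{proof}
Let $T',T''$ be the tori. Let $B_i'$ be the algebra generated by $D_i'$ and the $i$th components of the derivations of $t'$ commuting with $T'$. By the structure of the centralizer of $T'$, this is the direct sum of the central subalgebra $D_i'$ and a nilpotent ideal. It contains the $T'$-invariant elements of $N'_{ij}$ and $N'_{ik}$, and hence those of the centroid. Define $B_i''$ likewise. Taking invariants in Proposition~\ref{der}, we see that a derivation of $t'\boxtimes t''$ commuting with $T'\times T''$ has its components in $B_i'\otimes B_i''$. The semisimple elements of this algebra lie in $D_i'\otimes D_i''$. So a maximal torus containing the image of $T'\times T''$ spans precisely $D'\otimes D''$.
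\end{proof}

The torus $T$ contains a maximal torus of each normal subgroup $N_{ij}^\times$. Hence $D_{ij}=N_{ij}\cap D_i$ is spanned by a complete system of primitive orthogonal idempotents of $N_{ij}$, and $D_{ij}^\vee=D_{ji}$.

The {\bf support} $\Sigma$ of $t$ is the set of triples of blocks $\chi=(\chi_1,\chi_2,\chi_3)$ on which $t$ has a nonzero component $t_\chi$. We view $D_i$ as the algebra of functions on $\Sigma$ depending only on $\chi_i$. Then $D_{ij}=D_i\cap D_j$, and a triple $\omega\in D^\times$ fixes $t$ if and only if $\omega_1\omega_2\omega_3=1$ on $\Sigma$. We say that $\omega$ is a {\bf coboundary} if
\begin{equation}\label{cob}
\omega=(f_{12}/f_{31},\ f_{23}/f_{12},\ f_{31}/f_{23}),\qquad f_{ij}\in D_{ij}^\times.
\end{equation}
Coboundaries are inner, and the notion depends only on $\Sigma$. If $t$ is indecomposable then $D_1\cap D_2\cap D_3=\C$. In this case any two points of $\Sigma$ are joined by a chain in which consecutive points share a coordinate, and the $f_{ij}$ in \eqref{cob} are unique up to a common scalar.

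\begin{lem}\label{kunneth}
Let $t'\boxtimes t''$ be indecomposable, with frame $D=D'\otimes D''$ and support $\Sigma'\times\Sigma''$. Let $(o',o'')$ be a point of the support. If $\omega\in D^\times$ fixes $t'\boxtimes t''$, and each $\omega_i$ equals $1$ on $\Sigma'\times\{o''\}$ and on $\{o'\}\times\Sigma''$, then $\omega$ is a coboundary.
\end{lem}
\begin{proof}
Call $\chi\in\Sigma''$ good if $\omega(\cdot,\chi)$ has the form \eqref{cob} on $\Sigma'$ with $f_{ij}(o')=1$. The functions $f_{ij}=f_{ij}(\cdot,\chi)$ are then unique. The point $o''$ is good. Suppose $\chi$ is good and $\psi\in\Sigma''$ has $\psi_1=\chi_1$. Then $\omega_1(\cdot,\psi)=\omega_1(\cdot,\chi)$, so
$$\omega_2(\cdot,\psi)/\omega_2(\cdot,\chi)=\omega_3(\cdot,\chi)/\omega_3(\cdot,\psi).$$
This function lies in $D'_{23}$ and equals $1$ at $o'$. Thus $\psi$ is good, with a new $f_{23}$ and the same $f_{12}$ and $f_{31}$. The other coordinates are symmetric, so every point is good. Moreover $f_{ij}(\cdot,\chi)$ depends only on $\chi_i$, and also only on $\chi_j$. Therefore $f_{ij}\in D_{ij}$.
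\end{proof}

\section{Basic tensors}

A tensor is {\bf basic} if its nuclei are commutative modulo their radicals. As for associative algebras, Morita theory reduces an arbitrary tensor to a basic one.

Choose a Wedderburn complement $S_{ij}=\prod_x\End(M_x)$ in $N_{ij}$, for $ij=12,23,31$, and put $S_{ji}=S_{ij}^\vee$. Choose matrix units. Let $e_x$ be the first diagonal unit of $\End(M_x)$, and put $e_{ij}=\sum_xe_x$ and $e_{ji}=e_{ij}^\vee$. The {\bf basic idempotent} $e_{ij}$ is unique up to conjugacy in $N_{ij}$. The {\bf corner} of $t$ is
$$t^\circ=e_{12}e_{23}e_{31}t,\qquad\text{with legs }V_i^\circ=e_{ij}e_{ik}V_i,$$
and the numbers $\dim M_x$ are the {\bf multiplicities}.

Decompose $V_i$ as a module over $S_{ij}\otimes S_{ik}$. The equations $at=a^\vee t$ for $a\in S_{ij}$ give
\begin{equation}\label{inflate}
t=\sum_{x,y,z}(e_xe_ye_zt^\circ)\boxtimes\mu_{xyz},
\end{equation}
where $\mu_{xyz}\in(M_x\otimes M_z^*)\otimes(M_y\otimes M_x^*)\otimes(M_z\otimes M_y^*)$ is the matrix multiplication tensor. An operator on $e_{12}V_1$ commuting with $S_{13}$ is the same as an operator on $V_1^\circ$ commuting with the idempotents $e_z^\vee$. Reading the definitions in the form \eqref{inflate}, we find that $t^\circ$ is concise, with nuclei $e_{ij}N_{ij}e_{ij}$. So $t^\circ$ is basic, and it is indecomposable when $t$ is.

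Conversely, \eqref{inflate} builds a tensor from a basic tensor and arbitrary positive multiplicities, attached to the simple modules of its nuclei. This {\bf inflation} commutes with Kronecker products, and so does passing to the corner.

\begin{lem}\label{morita}
Let $h\in\Aut(t)$ commute with the basic idempotents. If its restriction to the corner is in $I(t^\circ)$, then $h\in I(t)$.
\end{lem}
\begin{proof}
Every class in $\Out(t)$ contains an automorphism commuting with the basic idempotents, and inner automorphisms of this kind restrict to inner ones. So restriction defines a homomorphism $\Out(t)\to\Out(t^\circ)$, and it suffices to show that it is injective.

Inner automorphisms of $t^\circ$ lift, via $u\mapsto u+1-e_{ij}$, so consider an automorphism which is trivial on the corner. It carries the matrix units $e^x_{pq}$ of $S_{ij}$ to matrix units $f^x_{pq}$, with $f^x_{11}=e^x_{11}$. The unit $u=\sum_{x,p}f^x_{p1}e^x_{1p}$ conjugates the first system to the second, and $ue_{ij}=e_{ij}=e_{ij}u$. After an inner correction, our automorphism is therefore trivial on $V^\circ$ and commutes with every $S_{ij}$. Since $V_i=S_{ij}S_{ik}V_i^\circ$, it is the identity.
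\end{proof}

\section{Comparing two factorizations}\label{sec:compare}

Let $t=t'\boxtimes t''$ and $s=s'\boxtimes s''$ be indecomposable tensors on $V=V'\otimes V''$ and $W=W'\otimes W''$, and let $g$ be an isomorphism from $s$ to $t$. The group $S_n\times S_n$ acts on $V\tn$, permuting the copies of $V'$ and of $V''$ independently. A second copy of this group acts on $W\tn$ in the same way, and hence on $V\tn$ through $g\tn$. We obtain a homomorphism
$$\rho_g\colon\ \Pi_n=(S_n\times S_n)*(S_n\times S_n)\longrightarrow\Aut(t\kn).$$
Map $\Pi_n$ to the group $S_n^4$ of $2\times2$ arrays, sending $(\pi,\pi')$ in the first and in the second free factor to
$$\begin{pmatrix}\pi&\pi\\ \pi'&\pi'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\pi&\pi'\\ \pi&\pi'\end{pmatrix},$$
respectively. Let $\Theta_n$ be the kernel. If the two factorizations are the rows and the columns of a single factorization into four, then $\rho_g$ is trivial on $\Theta_n$.

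\begin{thm}\label{main}
In this situation:
\begin{enumerate}
\item There are tensors $t^{ab}$, for $a,b\in\{1,2\}$, such that
\begin{align*}
t'&\cong t^{11}\boxtimes t^{12}, & t''&\cong t^{21}\boxtimes t^{22},\\
s'&\cong t^{11}\boxtimes t^{21}, & s''&\cong t^{12}\boxtimes t^{22}.
\end{align*}
\item $\rho_g(\Theta_n)\sub I(t\kn)$ for every $n$.
\end{enumerate}
\end{thm}
The proof is completed in Section~\ref{sec:proof}.

\subsection{An application}

\begin{cor}\label{tensorUF}
Over an algebraically closed field of characteristic zero, the isomorphism classes of indecomposable concise tensors of order three form a free commutative monoid under the Kronecker product. The semiring of all concise tensors is the polynomial semiring over $\mathbb N$ on the generators of this monoid.
\end{cor}
\begin{proof}
For fixed dimensions, Theorem~\ref{main}(1) is a first order statement, so it passes from $\C$ to any such field. Apply Lemma~\ref{monoid} with $\delta(t)=\prod\dim V_i$. The last claim follows from the uniqueness of direct sum decompositions.
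\end{proof}

\subsection{Reduction to basic tensors}

For basic tensors we will prove a sharper form of (1):
\begin{enumerate}
\item[(1$'$)] The isomorphisms in (1) can be chosen so that the resulting isomorphism from $s$ to $t$ matches the simple modules of the nuclei in the same way as $g$.
\end{enumerate}

\begin{prop}\label{reduce}
It suffices to prove \textup{(1$'$)} and \textup{(2)} when $t$ is basic and $g$ carries a product frame of $s$ to a product frame of $t$.
\end{prop}
\begin{proof}
We claim that $g$ may be replaced by $hg$ for any $h\in\Aut(t)^0$. This is clear for (1) and (1$'$). For (2) it suffices that $h\tn$ commutes with the first $S_n\times S_n$ modulo $I(t\kn)$, and this may be checked on generators. By Proposition~\ref{der}, $\Aut(t)^0$ is generated by automorphisms of three kinds. For those of the form $h'\otimes h''$, the commutation is exact. For inner $h$, the power $h\tn$ is inner. Finally there are the exponentials of $d'\otimes z''$ and $z'\otimes d''$ with $z',z''$ nilpotent. Let $\mathfrak m$ be the radical of $Z(t\kn)$. The filtration of $V\tn$ by the powers of $\mathfrak m$ is preserved by $\Aut(t\kn)$, and for $h$ of the third kind $h\tn$ is trivial on its layers. Thus $h\tn\in R_u(\Aut(t\kn))$, which proves the claim.

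We may therefore assume that $g$ matches the product basic idempotents of $s$ and $t$. Then $\rho_g$ preserves the corner $(t^\circ)\kn$, and Lemma~\ref{morita} reduces (2) to $t^\circ$.

Given (1$'$) for the corners, the multiplicities of each nucleus form a positive integer valued function $m$ on a product of four sets. It is the product of two functions $m',m''$ of the rows, and also the product of two functions of the columns. Hence $m$ is an integer multiple of a product of four functions of one variable, each having coprime values. Each row or column function is an integer multiple of the product of two of these. Refining the four integer coefficients, we get functions $m^{ab}$ which refine both factorizations of $m$. Inflating the $t^{ab}$ by the $m^{ab}$ proves (1).

Once $t$ is basic, we use the claim again to match the frames provided by Proposition~\ref{frames}.
\end{proof}

\part{Unitary factorizations}\label{P2}

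We keep the notation of Section~\ref{sec:compare}, with the assumptions of Proposition~\ref{reduce}. The two product frames are identified by $g$, and both are denoted by $D$. Fix Hermitian inner products on the legs of $t',t'',s',s''$ in which distinct blocks are orthogonal, and give $V$ and $W$ the product inner products.

\section{Unitary models}\label{sec:models}

Let $\cG$ be the set of triples of $D$-linear isomorphisms $W\to V$, and let $\cK\sub\cG$ be the subset of unitary triples. Let $H$ be the group of invertible $D$-linear triples $h'\otimes h''$ on $V'\otimes V''$, and let $\tilde H$ be the corresponding group on $W'\otimes W''$. Our goal is to replace $g$ by an element of $\cK$, without changing the isomorphism types of the four factors.

\subsection{Characters}

Call a triple of isomorphisms $\bg\colon W\tn\to V\tn$ {\bf symmetric} if it is $D\tn$-linear and commutes with the diagonal action of $S_n$. Using $\bg$ in place of $g\tn$, we get an action $\rho_\bg$ of $\Pi_n$ on $V\tn$. Together with $D\tn$, it makes each leg a module over the skew group algebra $D_i\tn\rtimes\Pi_n$, an algebra which does not depend on $\bg$. We refer to the {\bf module} and the {\bf character} of $\bg$. Note that for $d\in D^\times$,
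\begin{equation}\label{scale}
\rho_{d\tn\bg}(\gamma)=c\,\rho_\bg(\gamma),\quad\text{where $c\in D\tn$ depends only on $d$ and $\gamma$.}
\end{equation}

\begin{lem}\label{levi}
For every $n$ there is $u_n\in R_u(\Aut(t\kn))$ such that $\bg_n=u_ng\tn$ is symmetric, has the same character as $g\tn$, and satisfies:
\begin{enumerate}
\item $\rho_{\bg_n}\equiv\rho_g$ modulo $R_u(\Aut(t\kn))$;
\item a subgroup of finite index in $\rho_{\bg_n}(\Pi_n)$ lies in $D\tn$.
\end{enumerate}
In particular the module of $\bg_n$ is semisimple.
\end{lem}
\begin{proof}
Let $\Gamma\sub\Aut(t\kn)$ be the Zariski closure of $\rho_g(\Pi_n)$. It normalizes $D\tn$, which is a frame by Proposition~\ref{frames}. So $\Gamma^0$ centralizes $D\tn$ and the corresponding maximal torus. Write $\Gamma=R_u(\Gamma)\rtimes\Lambda$, where $\Lambda$ contains the first $S_n\times S_n$. Then $\Lambda^0\sub D\tn$ and $R_u(\Gamma)\sub R_u(\Aut(t\kn))$.

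Choose $u_n\in R_u(\Gamma)$ conjugating the second $S_n\times S_n$ into $\Lambda$. On that subgroup, conjugation by $u_n$ coincides with the projection $\Gamma\to\Lambda$. The diagonal $S_n$ already lies in $\Lambda$, so it commutes with $u_n$. Thus $\bg_n$ is symmetric, and $\rho_{\bg_n}$ is the projection of $\rho_g$ to $\Lambda$. The characters agree because $R_u(\Gamma)$ is a normal unipotent subgroup of $(D\tn)^\times\Gamma$, and so acts trivially on composition factors.
\end{proof}

We call $g_0\in\cG$ a {\bf model} of $g$ if the module of $g_0\tn$ is isomorphic to that of $\bg_n$ for every $n$. This property depends only on the double coset $Hg_0\tilde H$. By Lemma~\ref{levi}(1), a model satisfies
\begin{equation}\label{transfer}
\rho_{g_0}(\gamma)\in D\tn\ \Longrightarrow\ \rho_g(\gamma)\in R_u(\Aut(t\kn))\,\rho_{g_0}(\gamma).
\end{equation}

\subsection{Descent from tensor powers}

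The next two lemmas turn information on all the powers of $t$ into information on $t$.

\begin{lem}\label{finetti}
Let $g_1\in\cG$. Suppose that for every $n$ some symmetric unitary $\bw_n$ has the same character as $g_1\tn$. Then there is $w\in\cK$ such that $w\tn$ has the same character as $g_1\tn$ for every $n$.
\end{lem}
\begin{proof}
The legs may be treated separately, so we fix one and omit its index. Let $X_n\sub\End(V\tn)$ be the algebra generated by $D\tn$ and the first $S_n\times S_n$. Let $Y_n\sub\End(W\tn)$ be the algebra generated by the second. Both are closed under adjoints. Consider the functions on $\cG$ of the form
\begin{equation}\label{inv}
f(h)=\sum_r\tr\big(x_r\,h\tn\,y_r\,(h\tn)^{-1}\big),\qquad x_r\in X_n,\ y_r\in Y_n.
\end{equation}
As $n$ varies, they form an algebra $\mathcal R$. It contains every value of the character of $h\tn$. Indeed, the trace of a product of $m$ operators is the trace of their tensor product times a cyclic shift, and this shift lies in $X_{nm}$. Replacing $x_r,y_r$ by their adjoints conjugates the values of $f$ on $\cK$.

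We claim that if $f\in\mathcal R$ is real on $\cK$, then $f(g_1)$ is real and at most $\max_\cK f$. Since $\cK$ is Zariski dense in $\cG$, we may average \eqref{inv} with its adjoint version, and so assume that
$$Q(a)=\sum_r\tr(x_r\,a\,y_r\,a^*)$$
is a Hermitian form on $\Hom(W\tn,V\tn)$. Adding a constant to $f$ adds a multiple of $\tr(aa^*)$ to $Q$, so we may assume $Q$ is positive semidefinite. Then so is $Q^{\otimes m}$. With $\nu=nm$ we have
$$Q^{\otimes m}(\bw_\nu)=f(g_1)^m,\qquad Q^{\otimes m}(w^{\otimes\nu})=f(w)^m\quad(w\in\cK).$$

Now $\bw_\nu$ lies in the $\nu$th symmetric power of $\Hom_D(W,V)$. This space is spanned by the $w^{\otimes\nu}$, and its dimension is bounded by a polynomial $p(\nu)$. Identify $\cK$ with a compact group by choosing a base point. The symmetric power becomes $\bigoplus\End(L)$, summed over the irreducible representations $L$ of $\cK$ occurring in $V^{\otimes\nu}$. As $\bw_\nu$ is unitary, Fourier inversion gives
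$$\bw_\nu=\int_\cK\varphi(w)\,w^{\otimes\nu}\,dw,\qquad|\varphi|\le\sum(\dim L)^2\le p(\nu).$$
The triangle inequality for the seminorm defined by $Q^{\otimes m}$ yields $f(g_1)^m\le p(nm)^2(\max_\cK f)^m$. Letting $m\to\infty$ proves the claim.

Given $f_1,\dots,f_q\in\mathcal R$, apply the claim to the element of $\mathcal R$ whose restriction to $\cK$ is $-\sum|f_r-f_r(g_1)|^2$. It vanishes at $g_1$, so some $w\in\cK$ satisfies $f_r(w)=f_r(g_1)$ for all $r$. By compactness, a single $w$ works for all of $\mathcal R$.
\end{proof}

\begin{lem}\label{null}
If $g_0$ is a model of $g$, then $Ht$ meets $g_0\tilde Hs$.
\end{lem}
\begin{proof}
Let $a_n$ be an isomorphism from the module of $\bg_n$ to that of $g_0\tn$. It commutes with $D\tn$ and the first $S_n\times S_n$. Likewise $b_n=(g_0\tn)^{-1}a_n\bg_n$ commutes with $D\tn$ and the second. Symmetric tensors are spanned by powers, so as an operator on $(V_1\otimes V_2\otimes V_3)\tn$, each of $a_n$ and $a_n^{-1}$ is a linear combination of the $h\tn$ with $h\in H$. The same holds for $b_n$ and $\tilde H$. Since $u_n$ fixes $t\tn$, we can put
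$$y_n=a_nt\tn=g_0\tn b_ns\tn.$$
As a functional on forms of degree $n$, the tensor $y_n$ kills the ideal $J_1$ of the cone $Ht$ and the ideal $J_2$ of the cone $g_0\tilde Hs$.

Let $G$ be the group of all invertible $D$-linear triples on $V$. Both cones lie in the orbit $\cO=Gt$. Let $J$ be the homogeneous ideal of $\overline\cO\setminus\cO$. Suppose the Zariski closures of the two cones have no common point in $\cO$. Then $J^r\sub J_1+J_2$ for some $r$, by the Nullstellensatz. Choose a form $f\in J$ with $f(t)\ne0$, and take $n=r\deg f$. The functional $y_n$ kills $J^r$ in degree $n$. As $J^r$ is $H$-stable, so does $t\tn=a_n^{-1}y_n$. Thus $f(t)^r=0$, a contradiction.

It remains to show that $\overline{Ht}\cap\cO=Ht$; the argument for $s$ is the same. A point $v$ of the left-hand side is a product $v'\boxtimes v''$. A tangent vector to $\overline{Ht}$ at $v$ is tangent both to $\cO$ and to the variety of products. So it has the form
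$$(\xi_1+\xi_2+\xi_3)v=\eta'\boxtimes v''+v'\boxtimes\eta'',$$
where the $\xi_i$ are $D$-linear. Contract the second factor with a functional taking the value $1$ on $v''$. This gives $\eta'=(\xi_1'+\xi_2'+\xi_3')v'$ for some $D'$-linear operators $\xi_i'$, and similarly for $\eta''$. So the vector is tangent to $Hv$. Hence $\dim Hv\ge\dim\overline{Ht}$, which forces $v\in Ht$.
\end{proof}

\subsection{Existence of unitary models}

\begin{prop}\label{model}
There are $t_0\in Ht$, $s_0\in\tilde Hs$, $w\in\cK$ and $d\in D^\times$, such that $dw$ is a model of $g$ and $ws_0=dws_0=t_0$.
\end{prop}
\begin{proof}
Choose a positive $d\in D^\times$ such that the determinant of $g_1=d^{-1}g$ on every block has absolute value $1$. Put $\bg=u_ng_1\tn$. By \eqref{scale}, it has the same character as $g_1\tn$. Consider the group generated by $\rho_\bg(\Pi_n)$ and the unitary elements of $D\tn$. Its elements map blocks to blocks with determinants of absolute value $1$. By Lemma~\ref{levi}(2) and \eqref{scale}, it meets $D\tn$ in a subgroup of finite index. It is therefore compact, and preserves an inner product $\langle a\,\cdot,a\,\cdot\rangle$, with $a$ positive definite.

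The operator $a$ commutes with $D\tn$ and the first $S_n\times S_n$. The pullback of this inner product under $\bg$ is $\langle b\,\cdot,b\,\cdot\rangle$, where $b$ is positive definite and commutes with $D\tn$ and the second $S_n\times S_n$. So $a\bg b^{-1}$ is symmetric and unitary, with the same character as $g_1\tn$.

Let $w$ be given by Lemma~\ref{finetti}. By \eqref{scale}, $(dw)\tn$ has the same character as $\bg_n$. Its module is semisimple, because the acting algebra is the same as for $w\tn$, and is closed under adjoints. So $dw$ is a model. Lemma~\ref{null} gives $t_0\in Ht$ and $s_0\in\tilde Hs$ with $dws_0=t_0$.

Finally we rescale the blocks. Let $L$ be the space of real functions on $\Sigma$ of the form $\ell_1(\chi_1)+\ell_2(\chi_2)+\ell_3(\chi_3)$, and define $L',L''$ on $\Sigma',\Sigma''$ in the same way. After rescaling the blocks of the factors of $t_0$ by positive numbers, the functions $\log\|(t_0')_\chi\|$ and $\log\|(t_0'')_\chi\|$ are orthogonal to $L'$ and $L''$, for the counting measures. Their sum $\log\|(t_0)_\chi\|$ is then orthogonal to $L$. Do the same for $s_0$. These rescalings change $d$ to another positive triple, and keep $dw$ in its double coset. Now
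$$\log\|(t_0)_\chi\|-\log\|(s_0)_\chi\|=\log(d_1d_2d_3)(\chi)$$
both belongs to $L$ and is orthogonal to it. So $d_1d_2d_3=1$ on $\Sigma$, and $ws_0=dws_0$.
\end{proof}

\section{Common factors}\label{sec:unitary}

Identify $W$ with $V$ by the unitary triple $w$. The tensor $t_0$ now has two factorizations, both compatible with the inner products. In this section $N_{ij}$ and $U_i$ refer to $t_0$. We work on the first leg, the others being symmetric.

The algebra $E=\End(V_1)$ has two decompositions $E=E'\otimes E''=\tilde E'\otimes\tilde E''$ into subalgebras closed under adjoints. Put
\begin{align*}
C^{11}&=E'\cap\tilde E', & C^{12}&=E'\cap\tilde E'',\\
C^{21}&=E''\cap\tilde E', & C^{22}&=E''\cap\tilde E''.
\end{align*}
These four algebras generate their tensor product $C\sub E$. We show that $C$ is large.

\begin{lem}\label{DS}
Let $L\sub E$ be a space of traceless operators, closed under adjoints. If
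$$L=(L\cap E')\oplus(L\cap E'')=(L\cap\tilde E')\oplus(L\cap\tilde E''),$$
then $L\sub C$.
\end{lem}
\begin{proof}
We have two orthogonal decompositions of the Euclidean space of Hermitian elements of $L$, and it suffices to show that their projections commute. If they do not, some plane is invariant under both. This plane has orthonormal bases $x'\in E'$, $x''\in E''$ and $y'\in\tilde E'$, $y''\in\tilde E''$, determining different pairs of axes. The operators in the plane commute, and their joint spectrum is a finite subset of the dual plane. It is the product of the spectra of $x'$ and $x''$, each of which has at least two points. So its convex hull is a nondegenerate rectangle with sides parallel to the first pair of axes. The same holds for the second pair, which is impossible.
\end{proof}

\begin{prop}\label{commutant}
The centralizer of $C$ in $E$ is contained in the algebra $N_{12}N_{13}$.
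\end{prop}
\begin{proof}
The statement does not involve the inner product, and we begin by adjusting it. The partial trace $\varrho=\tr_{23}(t_0t_0^*)$ is positive definite on $V_1$, and is a product for both factorizations. Replacing the inner product of $V_1$ by $\langle\varrho^{-1}\cdot,\cdot\rangle$, we may assume $\varrho=1$. Then $x\mapsto xt_0$ is an isometry from $E$, with the form $\tr(y^*x)$, onto $U_1$.

Let $P_i$ be the orthogonal projection onto $U_i$. For $j=2,3$, view $T_j=P_1P_jP_1$ as an operator on $E$. It satisfies $0\le T_j\le1$, and its fixed space is $N_{1j}$. It is a tensor product for both factorizations. Its range is
$$\{\tr_j(y\varrho_{1j}) : y\in\End(V_j)\},\qquad\text{where }\varrho_{1j}=\tr_k(t_0t_0^*),$$
and this space is closed under adjoints. An operator commuting with this range commutes with $\varrho_{1j}$, so it preserves the image of $\varrho_{1j}$. That image, tensored with $V_k$, is $U_k$, so the operator lies in $N_{1k}$. The centralizer of the ranges of $T_2$ and $T_3$ is thus a semisimple subalgebra of the local algebra $Z(t_0)$, and must be $\C$. Hence the two ranges generate $E$.

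For $r\ge0$, let $\cF_r$ be spanned by the products $x_1\cdots x_m$, where each $x_q$ is an eigenvector of $T_2$ or $T_3$ with eigenvalue $\lambda_q>0$, and $\prod\lambda_q\ge e^{-r}$. This increasing filtration exhausts $E$, and $\cF_0=N_{12}N_{13}$. Let $\cH\ge0$ be the self-adjoint operator on $E$ for which $\cF_r$ is the sum of the eigenspaces with eigenvalues at most $r$. The same construction applies to the indecomposable factors $t_0'$ and $t_0''$. Since the $T_j$ are products and their factors fix the identity, we have
$$\cF_r=\sum_{r'+r''\le r}\cF'_{r'}\otimes\cF''_{r''},\qquad\text{and so}\qquad\cH=\cH'\otimes1+1\otimes\cH''.$$
The same holds for the second factorization.

There is a unique way to write
$$\cH(x)=\cH_0(x)+\eta x+x\zeta,\qquad\cH_0(x)=\sum_qa_qxb_q,$$
with $\zeta$ and all $a_q,b_q$ traceless, unique meaning that $\eta$, $\zeta$ and $\sum a_q\otimes b_q$ are determined. Take the $b_q$ linearly independent, and let $L$ be the span of the $a_q$. Since $\cH$ is self-adjoint, so is $\cH_0$, and $L$ is closed under adjoints. By additivity, $\sum a_q\otimes b_q$ is the sum of a term in $E'\otimes E'$ and a term in $E''\otimes E''$. The traceless parts of $E'$ and $E''$ are independent, so $L=(L\cap E')\oplus(L\cap E'')$. The same holds for the second factorization. By Lemma~\ref{DS}, all the $a_q$ lie in $C$.

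Now let $u$ be a unitary element centralizing $C$. Then
$$\langle\cH u,u\rangle=\tr\Big(\sum a_qb_q+\eta+\zeta\Big)=\langle\cH1,1\rangle=0.$$
As $\cH\ge0$, it follows that $u\in\Ker\cH=N_{12}N_{13}$. The centralizer of $C$ is closed under adjoints, so it is spanned by such elements.
\end{proof}

\begin{cor}\label{large}
The centralizer of $C$ is contained in $D_1$, and $D_1\sub C$.
\end{cor}
\begin{proof}
Return to the original inner product. Since $t_0$ is basic, $B=N_{12}N_{13}$ is the direct sum of $D_{12}D_{13}$ and a nilpotent ideal. The algebra $B\cap B^*$ is semisimple and contains $D_{12}D_{13}$, so it is equal to $D_{12}D_{13}$. It contains the centralizer of $C$ by Proposition~\ref{commutant}. The second claim follows by taking centralizers, as $C$ is semisimple and $D_1$ is commutative.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We apply Corollary~\ref{large} on all three legs, and omit the index of the leg. The centralizer of $C$ is commutative, so $V$ is a faithful $C$-module without multiplicities. Let $V^{ab}$ be the faithful $C^{ab}$-module without multiplicities. Then, as modules,
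\begin{align*}
V'&\cong V^{11}\otimes V^{12}, & V''&\cong V^{21}\otimes V^{22},\\
W'&\cong V^{11}\otimes V^{21}, & W''&\cong V^{12}\otimes V^{22}.
\end{align*}
Fix such isomorphisms, and let $r\colon W\to V$ be the map which reorders the four factors. Both $r$ and $w$ are $C$-linear, so they differ by a unit of $D$. Thus the model of Proposition~\ref{model} has the form $\omega r$, with $\omega\in D^\times$. From now on we identify $W$ with $V$ by $r$. Then
$$t_0=\omega s_0,$$
where $t_0$ is a product along the rows of the array $(V^{ab})$, and $s_0$ is a product along its columns.

The algebra $D\sub C$ is a tensor product along the columns. Intersecting it with $C^{11}\otimes C^{12}$ gives $D'=D^{11}\otimes D^{12}$, where $D^{ab}=D\cap C^{ab}$, and likewise $D''=D^{21}\otimes D^{22}$. So every block is a product of four blocks. The common support of $t_0$ and $s_0$ is a product along rows and along columns, hence it has the form $\Sigma=\prod\Sigma^{ab}$. Fix a point $o\in\Sigma$.

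For a set $J$ of positions in the array, let $\omega^J\in D^\times$ be obtained from $\omega$ by freezing the coordinates outside $J$ at $o$. Write $\mathsf r_1,\mathsf r_2$ for the rows and $\mathsf c_1,\mathsf c_2$ for the columns. Replace $\omega$ by
$$\omega\cdot\frac{\omega^{\{11\}}\omega^{\{12\}}\omega^{\{21\}}\omega^{\{22\}}}{\omega^{\mathsf r_1}\omega^{\mathsf r_2}\omega^{\mathsf c_1}\omega^{\mathsf c_2}\omega^{\emptyset}}.$$
Every new factor lies in $H$ or in $\tilde H$. So $\omega r$ is still a model, and we retain $t_0=\omega s_0$ after moving $t_0$ and $s_0$ in their orbits. We now have $\omega^J=1$ whenever $J$ is a row or a column.

Project $t_0$ and $s_0$ onto the blocks which agree with $o$ in the second row. The two projections are equal, since $\omega^{\mathsf r_1}=1$. This nonzero vector is a product along rows and along columns, so it is a product of four vectors. In particular $t_0'=t^{11}\boxtimes t^{12}$ for suitable $t^{11},t^{12}$. Repeating this for the other row and for the two columns, we find that $t_0$ and $s_0$ are both products of four tensors, and that corresponding factors are proportional. Their components at $o$ agree, so $t_0=s_0$. This proves (1). All the maps involved are $D$-linear, as is $g$, and the $D_{ij}$ contain complete systems of primitive idempotents of the nuclei. So (1$'$) holds as well.

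Since $\omega$ fixes $t_0$, it is a coboundary by Lemma~\ref{kunneth}. The coboundaries in $D\tn$ form a group, which contains $\omega\tn$ and is normalized by $\rho_r(\Pi_n)$. Hence $\rho_{\omega r}$ and $\rho_r$ agree modulo coboundaries. For $\gamma\in\Theta_n$ we have $\rho_r(\gamma)=1$, so $\rho_{\omega r}(\gamma)$ is a coboundary. As $t$ has the same support as $t_0$, this coboundary is an inner automorphism of $t\kn$. By \eqref{transfer}, $\rho_g(\gamma)\in I(t\kn)$. This proves (2), and we are done by Proposition~\ref{reduce}. \qed

\part{Tensor products of algebras}\label{Part3}

Isomorphic structure tensors only give isotopic algebras, so Theorem~\ref{main}(1) does not suffice for our purposes. We use Theorem~\ref{main}(2) instead. The base field is again an arbitrary field $F$ of characteristic zero.

\section{Common refinements}

Let $A=A_1\otimes A_2=B_1\otimes B_2$ be two decompositions of an algebra in $\cM(F)$. Arrange the four tensor factors of $A^{\otimes4}$ in a $2\times2$ array. Let $\sigma$ be the automorphism which fixes the four copies of $A_1$, and permutes the copies of $A_2$ by exchanging the rows. Let $\tau$ fix the copies of $B_1$, and permute the copies of $B_2$ by exchanging the columns.

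\begin{prop}\label{connected}
The automorphism $\phi=(\tau\sigma)^2$ lies in the identity component of $\Aut(A^{\otimes4})$.
\end{prop}
\begin{proof}
The data are defined over a finitely generated field, so by Lemma~\ref{atoms} we may assume $F=\C$. The structure tensor of a unital algebra $R$ is a concise element of $R^*\otimes R^*\otimes R$. Substituting $1$ in the defining equations shows that its nuclei are given by multiplications by the three one-sided nuclei of $R$, and that its centroid is $Z(R)$. Its inner automorphisms therefore act on the two arguments and on the product by
$$a\mapsto paq^{-1},\qquad b\mapsto qbr^{-1},\qquad c\mapsto pcr^{-1},$$
where $p,q,r$ are units of the left, middle and right nucleus. If this triple comes from an automorphism of $R$, then it fixes $1$, and so $p=q=r\in\Nuc(R)^\times$. It then lies in $\Aut(R)^0$, because $\Nuc(R)^\times$ is connected.

Let $t$ be the structure tensor of $A$, which is indecomposable. The exchange of rows commutes with the exchange of columns in $S_4$, so the word $(\tau\sigma)^2$ lies in $\Theta_4$. By Theorem~\ref{main}(2), the image of $\phi$ in $\Out(t^{\boxtimes4})$ is unipotent. Take the Jordan decomposition $\phi=\phi_s\phi_u$ in $\Aut(A^{\otimes4})$. Then $\phi_s$ is an inner automorphism of the tensor, so it lies in the identity component by the first paragraph. So does $\phi_u$, being unipotent in characteristic zero.
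\end{proof}

The next lemma also follows from \cite{Br}; we include a direct proof.

\begin{lem}\label{stable}
Let $R,R'$ be algebras, and let $\mathfrak p\sub\Nuc(R')$ be the kernel of a central atom. Then $\Aut(R\otimes R')^0$ preserves $R\otimes\Nuc(R')$ and $R\otimes\mathfrak p$.
\end{lem}
\begin{proof}
It suffices to check this for a derivation $d$. An associator vanishes when one of its entries is in $R$ and another is in $R'$. For $x\in R$ and $y,z\in R'$, applying $d$ to $(x,y,z)=0$ thus gives $(dx,y,z)=0$, and similarly in the other two positions. So $d(R)\sub R\otimes\Nuc(R')$.

Also, $d$ preserves the nucleus of $R\otimes R'$. For $y\in\Nuc(R')$ we may therefore write $dy=\sum x_q\otimes d_q(y)$, where the $x_q$ form a basis of $\Nuc(R)$. Each $d_q$ is a derivation of $\Nuc(R')$, and in characteristic zero derivations preserve the maximal ideal $\mathfrak p$. The Leibniz rule completes the proof.
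\end{proof}

Write $A\approx B$ if $A\otimes S\cong B\otimes S'$ for some associative central simple algebras $S$ and $S'$.

\begin{thm}\label{refine}
Let $A=A_1\otimes A_2=B_1\otimes B_2$ belong to $\cM(F)$. Then there are $P_{ab}\in\cM(F)$ such that
$$A_a\approx P_{a1}\otimes P_{a2},\qquad B_b\approx P_{1b}\otimes P_{2b}.$$
If $\Nuc(A)=F$, then $A_a=(A_a\cap B_1)\otimes(A_a\cap B_2)$, and likewise $B_b=(A_1\cap B_b)\otimes(A_2\cap B_b)$.
\end{thm}
\begin{proof}
Put $N=\Nuc(A)$, and fix a central atom $\epsilon\colon N\to S$. By Lemma~\ref{atoms}, $S=S_1\otimes S_2=\tilde S_1\otimes\tilde S_2$, where $S_a=\epsilon(\Nuc(A_a))$ and $\tilde S_b=\epsilon(\Nuc(B_b))$.

For a set $J$ of positions in the array, let $A^{[J]}\sub A^{\otimes4}$ be the tensor product of $A$ in the positions of $J$ and of $N$ in the other positions. Let $\epsilon_J$ be the homomorphism on $A^{[J]}$ which applies $\epsilon$ outside $J$. For a subalgebra $R\sub A^{\otimes4}$, put
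$$Q_J(R)=\epsilon_J(R\cap A^{[J]}).$$
By Proposition~\ref{connected} and Lemma~\ref{stable}, $\phi$ preserves $A^{[J]}$ and $\Ker\epsilon_J$. Hence $Q_J(\phi R)\cong Q_J(R)$. We use the same notation for subalgebras of a single row or column.

Define embeddings $\alpha,\beta\colon A\to A\otimes A$ by $\alpha(a_1a_2)=a_1\otimes a_2$ and $\beta(b_1b_2)=b_1\otimes b_2$, for $a_i\in A_i$ and $b_i\in B_i$. Let $\iota$ embed $A$ in position $11$. Then
$$R=\tau\sigma\iota(A)=\beta(A_1)\otimes\beta(A_2),\qquad\tilde R=\sigma\tau\iota(A)=\alpha(B_1)\otimes\alpha(B_2),$$
where $\beta(A_a)$ occupies row $a$, and $\alpha(B_b)$ occupies column $b$. Since $\phi\tilde R=R$, we have
\begin{equation}\label{QJ}
Q_J(R)\cong Q_J(\tilde R)\qquad\text{for every }J.
\end{equation}

The algebra $Q_J(R)$ is a tensor product of two factors, one for each row. If $J$ contains all of row $a$, the corresponding factor is isomorphic to $A_a$. If $J$ meets row $a$ only in position $ab$, call the factor $P_{ab}$. If $J$ misses row $a$, the factor is isomorphic to $S_a$. Indeed, $\beta(A_a)$ meets $N\otimes N$ in $\beta(\Nuc(A_a))$, and $(\epsilon\otimes\epsilon)\beta$ has the same kernel on $N$ as $\epsilon$. In the same way, column $b$ contributes to $Q_J(\tilde R)$ a factor $B_b$, $\tilde P_{ab}$ or $\tilde S_b$.

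Write $\bar a=3-a$. Taking $J$ in \eqref{QJ} to be a row, a column or a single position, we obtain
\begin{align*}
A_a\otimes S_{\bar a}&\cong\tilde P_{a1}\otimes\tilde P_{a2},\\
P_{1b}\otimes P_{2b}&\cong B_b\otimes\tilde S_{\bar b},\\
P_{ab}\otimes S_{\bar a}&\cong\tilde P_{ab}\otimes\tilde S_{\bar b}.
\end{align*}
This is the required refinement, and $P_{ab}\in\cM(F)$ by Lemma~\ref{atoms}. If $N=F$, then $P_{ab}$ and $\tilde P_{ab}$ are both copies of $A_a\cap B_b$. The inclusion $(A_a\cap B_1)\otimes(A_a\cap B_2)\sub A_a$ is then an equality by dimension, and similarly for $B_b$.
\end{proof}

\section{The Brauer monoid and unique factorization}

Let $\Br^{\mathrm{na}}(F)$ be the monoid of algebras in $\cM(F)$, up to tensoring by ordinary matrix algebras. It contains the Brauer group, and the quotient $\Br^{\mathrm{na}}(F)/\Br(F)$ is the monoid of classes under $\approx$. Unlike in \cite{BHMRV}, skew matrix algebras are not identified with $F$ here.

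For $A\in\cM(F)$, let $m(A)$ be the greatest common divisor of the degrees of the atoms of $\bar F\otimes A$, where $\bar F$ is the algebraic closure. This invariant is multiplicative. A Wedderburn complement in the nucleus of $\bar F\otimes A$ contains a unital copy of the matrix algebra of degree $m(A)$, so
\begin{equation}\label{A0}
\bar F\otimes A\cong\M_{m(A)}(\bar F)\otimes A_0,\qquad m(A_0)=1.
\end{equation}

\begin{thm}\label{free}
For every field $F$ of characteristic zero, the quotient $\Br^{\mathrm{na}}(F)/\Br(F)$ is a free commutative monoid.
\end{thm}
\begin{proof}
It has the refinement property by Theorem~\ref{refine}. The function $\delta(A)=\dim(A)/m(A)^2$ is multiplicative, and integer valued by \eqref{A0}. It equals $1$ precisely when $A$ is a form of matrices, that is, an associative central simple algebra. Apply Lemma~\ref{monoid}.
\end{proof}

\begin{thm}\label{UF}
Let $F$ be algebraically closed of characteristic zero. Every indecomposable finite dimensional unital $F$-algebra is a tensor product of irreducible algebras, which are unique up to isomorphism and order.
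\end{thm}
\begin{proof}
Let $e$ and $f$ be the first diagonal units of two unital copies of $\M_r(F)$ in a nucleus $N$. Then $(Ne)^r\cong N\cong(Nf)^r$. By the Krull--Schmidt theorem $Ne\cong Nf$ and $N(1-e)\cong N(1-f)$, so $e$ and $f$ are conjugate in $N$. It follows that $\M_r(F)\otimes A\cong\M_r(F)\otimes B$ implies $A\cong B$, since $A$ and $B$ are recovered as the corners at $e$ and at $f$.

Consequently the algebra $A_0$ in \eqref{A0} is well defined, and $A\approx B$ if and only if $A_0\cong B_0$. Sending $A$ to $m(A)$ and to its class under $\approx$ is thus an isomorphism from the monoid of indecomposable algebras to the product of the positive integers and $\Br^{\mathrm{na}}(F)/\Br(F)$. Both factors are free.
\end{proof}

\begin{cor}
Over an algebraically closed field of characteristic zero, the semiring of finite dimensional unital algebras, under direct product and tensor product, is a polynomial semiring over $\mathbb N$. In particular, for arbitrary algebras $A,B,C$ and $n\ge1$,
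$$A\otimes C\cong B\otimes C\ \Longrightarrow\ A\cong B,\qquad A\tn\cong B\tn\ \Longrightarrow\ A\cong B.$$
\end{cor}
\begin{proof}
The primitive idempotents of the center decompose an algebra uniquely into indecomposable ones. Polynomials with nonnegative integer coefficients satisfy both implications.
\end{proof}

When the nucleus is central simple, no equivalence relation is needed.

\begin{cor}\label{strict}
Let $F$ be any field of characteristic zero, and let $A$ be an algebra whose nucleus is central simple. Then
$$A=\Nuc(A)\otimes P_1\otimes\cdots\otimes P_r$$
for a unique set of irreducible subalgebras $P_i$ with nucleus $F$. In particular, every automorphism of $A$ permutes the $P_i$.
\end{cor}
\begin{proof}
The algebra $A$ is the tensor product of $\Nuc(A)$ and its centralizer, and the centralizer has nucleus $F$. This gives existence. Let $\bigotimes P_i=\bigotimes Q_j$ be two irreducible factorizations of the centralizer. By the last statement of Theorem~\ref{refine}, for every $i,j$ either $P_i=Q_j$ or $P_i\sub\bigotimes_{l\ne j}Q_l$. The latter cannot hold for all $j$, since then $P_i=F$.
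\end{proof}

\subsection{Counterexamples}

We end by showing that the hypotheses cannot simply be omitted.

\begin{exmpl}[Indecomposability]
Let $x$ be the class of the dual numbers. The classical identity
$$(1+x)(1+x^2+x^4)=(1+x^3)(1+x+x^2)$$
gives two different irreducible factorizations of a decomposable algebra.
\end{exmpl}

\begin{exmpl}[The identity element]
Tensoring with the one-dimensional algebra with zero product identifies all algebras of the same dimension. For less degenerate failures of cancellation without an identity, see \cite{ACV}.
\end{exmpl}

\begin{exmpl}[The base field]
Over $\mathbb R$ we have $\mathbb H\otimes\mathbb H\cong\M_2(\mathbb R)\otimes\M_2(\mathbb R)$, so in general one must divide by the Brauer group. Without a central atom even this is not enough. As noted in \cite{Sa}, $\Q(\sqrt2)\otimes\Q(\sqrt6)\cong\Q(\sqrt3)\otimes\Q(\sqrt6)$, whereas $\Q(\sqrt2)\not\approx\Q(\sqrt3)$ because their centers differ.
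\end{exmpl}

\begin{rem}
For a fixed dimension, the refinement property over algebraically closed fields is a first order statement. So Theorem~\ref{UF} and the unique factorization in Corollary~\ref{tensorUF} also hold in every characteristic which is sufficiently large in terms of the dimension. We do not know whether they hold in all characteristics.
\end{rem}

\end{document}
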